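\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}{Claim}[section]
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\K}{\mathcal K}
\newcommand{\oR}{\mathsf R}
\newcommand{\oQ}{\mathsf Q}
\newcommand{\oY}{\mathsf Y}

\begin{document}
\title{On the spectral extremal problem for graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boots and Royle, and independently Cao and Vince, conjectured which planar graph of order $n$ has the largest spectral radius. Tait and Tobin confirmed the conjecture for large $n$. For other surfaces, upper bounds go back to Hong and to Ellingham and Zha. Recently, Zhai, Fang and Lin found the extremal graphs for the projective plane and the torus.

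In this paper, we determine the extremal graph for every remaining closed surface and all sufficiently large $n$. It is unique, and it is the join of $K_2$ with an explicit core carrying two pendant paths of nearly equal lengths. For Euler genus at least $5$, the core is a cone over a vertex-deleted cubic graph. This cubic graph is a triple helix if the surface is non-orientable, and a chain of copies of $K_{3,3}$ if it is orientable. Four surfaces of smaller genus have sporadic cores.

The proof combines a resolvent comparison principle of Chen, Li and Li with perfect $1$-factorizations of cubic graphs, a balancing argument for paths, and an induction along $3$-edge cuts.
\end{abstract}

\section{Introduction}
Graphs are simple unless stated otherwise. We write $A(G)$ for the adjacency matrix of $G$, $\rho(G)$ for its largest eigenvalue, $|G|$ for its order and $d_G(v)$ for the degree of $v$. The join of $G$ and $H$ is $G\vee H$, and $P_k$ is the path on $k$ vertices. Let $\one$ be the all-ones vector, let $\bm e_v$ be the unit vector at $v$, and put $E_v=\bm e_v\bm e_v\tr$. The orientable surface $\mathbb S_g$ has Euler genus $2g$, and the non-orientable surface $\mathbb N_\gamma$ has Euler genus $\gamma$.

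A \emph{core} is a graph $L$ with an ordered pair of distinct roots. We obtain $L(p,q)$ by attaching pendant paths with $p$ and $q$ new vertices at the first and second root. Let $L^{[N]}$ be the graph $L(p,q)$ of order $N$ with $p-q\in\{0,1\}$.

\subsection{The spectral radius of graphs on surfaces}
Boots and Royle \cite{BR} and Cao and Vince \cite{CV} conjectured that $K_2\vee P_{n-2}$ has the largest spectral radius among planar graphs of order $n\ge9$. Tait and Tobin \cite{TT} proved this for large $n$. Hong \cite{H1,H2} bounded the spectral radius in terms of the genus, and Ellingham and Zha \cite{EZ} showed that $\rho(G)\le2+\sqrt{2n+8\gamma-6}$ for graphs of Euler genus $\gamma$. The underlying extremal problem is the following.

\begin{prob}\label{prob}
Given a closed surface $\Sigma$ and a large integer $n$, which $n$-vertex graphs embeddable in $\Sigma$ have the maximum spectral radius?
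\end{prob}

The closest earlier work is that of Zhai, Fang and Lin \cite{ZFL}. For Euler genus $\gamma$ and large $n$, they proved that an extremal graph arises from $K_2\vee P_{n-2}$ by adding $3\gamma$ edges. They also showed that its spectral radius is $\frac32+\sqrt{2n-15/4}+c/n$ with $3\gamma-1<c<3\gamma-0.95$. They located the added edges for the projective plane and the torus, where the extremal graphs are $K_2\vee K_4^{[n-2]}$ and $K_2\vee K_5^{[n-2]}$. To our knowledge, the extremal graph was not known for any further surface.

\subsection{The extremal graphs}
Let $T$ be a graph with three distinct vertices labelled $x,y,z$, called \emph{ports}. For two labels $i,j$, we define three operations.
\begin{itemize}
\item $\oR_{ij}T$: add an edge $i^*j^*$, and join $i^*,j^*$ to the ports $i,j$, respectively.
\item $\oQ_{ij}T$: add a $4$-cycle $i^*cj^*d$, and join $c,d$ to the ports $i,j$, respectively.
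\item $\oY T$: add a star with leaves $x^*,y^*,z^*$, and join these to the ports $x,y,z$, respectively.
\end{itemize}
Each starred vertex then takes over the corresponding label. The ports of $K_3$ are its vertices, and the ports of $K_{3,2}$ form its larger class. Put
\[
F(\mathbb N_\gamma)=\underbrace{\oR_{xy}\oR_{xz}\oR_{yz}\,\oR_{xy}\oR_{xz}\oR_{yz}\cdots}_{\gamma-1\text{ operations}}K_3,
\qquad
F(\mathbb S_g)=\oQ_{xy}\oQ_{xz}\oY^{\,g-3}K_{3,2},
\]
where the leftmost operation is applied last. For a surface of Euler genus $\gamma$, both graphs have order $2\gamma+1$. For any graph $F$ with ports, we regard $K_1\vee F$ as a core with roots $(w,z)$, where $w$ is the vertex of $K_1$.

\begin{thm}\label{main}
Let $\Sigma$ be a closed surface of Euler genus $\gamma\ge5$, and let $L=K_1\vee F(\Sigma)$. For all sufficiently large $n$, the graph $K_2\vee L^{[n-2]}$ is the unique graph of maximum spectral radius among the $n$-vertex graphs embeddable in $\Sigma$.
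\end{thm}

Four surfaces are covered neither by Theorem \ref{main} nor by \cite{TT,ZFL}. Their cores are different. Below, $K_k$ has vertex set $\{1,\dots,k\}$.

\begin{thm}\label{small}
The conclusion of Theorem \ref{main} holds for the following surfaces and cores $L$.
\begin{enumerate}[(i)]
\item $\mathbb N_2$: $K_5$ minus the edge $25$, with a new vertex joined to $4,5$. The roots are $(3,2)$.
\item $\mathbb N_3$: $K_5$ with one new vertex joined to $1,2,3$ and another joined to $1,2$. The roots are $(4,5)$.
\item $\mathbb S_2$ and $\mathbb N_4$: $K_6$ with one new vertex joined to $1,2$ and another joined to $3,4$. The roots are $(5,6)$.
\end{enumerate}
\end{thm}

Together with \cite{TT,ZFL}, these theorems settle Problem \ref{prob} for every closed surface. The threshold on $n$ depends on $\Sigma$, and we do not estimate it.

\begin{cor}\label{cor}
Let $\gamma\ge3$ and let $n$ be large. The extremal graph $G$ for $\mathbb N_\gamma$ uniquely maximizes $\rho$ among $n$-vertex graphs of Euler genus at most $\gamma$. If $\gamma\ge5$, then
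\[
\rho(G)=\frac32+\sqrt{2n-\frac{15}4}+\frac{3\gamma-1}{n}+\frac{4\gamma^2+11\gamma-1}{(2n)^{3/2}}+O(n^{-2}).
\]
\end{cor}

Two things make the general case difficult. Moving an edge usually destroys the embedding, so local switching is of little use. Moreover, the first few walk counts leave many candidates tied, and the last ties are broken only by walks whose length grows with $\gamma$.

\paragraph{Our approach.}
We use the method by which Chen, Li and Li \cite{CLL} minimized the distance spectral radius of graphs of given size. They characterize the eigenvalue by a scalar equation in $\Phi_H(\lambda)=\one\tr(\lambda I-A(H))^{-1}\one$, and they compare two graphs at a single value of $\lambda$. They evaluate $\Phi$ exactly on paths and expand it in walks elsewhere. The function $\Phi_H$ is also known as the coronal \cite{MM}, and walk expansions for joins appear in \cite{Zh,ZFL}.

Our argument has three stages. First, we show that the extremal graph is a triangulation $K_2\vee H$ and that its $2\gamma$ faces inside $H$ form a fan. Such triangulations are encoded by cubic graphs with a perfect $1$-factorization. Second, we balance the two pendant paths. Third, we determine the cubic graph a few vertices at a time, by passing the comparison through successive $3$-edge cuts. The small surfaces are treated in Section \ref{sec-small}.

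\section{Proof of the main result}
Fix a surface $\Sigma$ of Euler genus $\gamma\ge2$, and put $N=n-2$. Asymptotic notation refers to $n\to\infty$, with constants depending only on $\gamma$.

\subsection{The comparison principle}
Let $H$ be a graph of order $N$ with adjacency matrix $A$, and put $\tau_v=d_H(v)-2$. For $\lambda>\max\{2,\rho(H)\}$, let $R=(\lambda I-A)^{-1}=\sum_{k\ge0}A^k/\lambda^{k+1}$ and
\[
\Phi_H(\lambda)=\one\tr R\one,\qquad
\Omega_H(\lambda)=\tau\tr R\tau=\sum_{k\ge0}\frac{\omega_k(H)}{\lambda^{k+1}},\qquad \omega_k(H)=\tau\tr A^k\tau .
\]
The matrix $R$ is nonnegative and positive definite. Part (i) below is the comparison principle of \cite{CLL}, adapted to joins.

\begin{lemma}\label{comp}
\begin{enumerate}[(i)]
\item The number $\lambda=\rho(K_2\vee H)$ satisfies $\lambda=1+2\Phi_H(\lambda)$. If $\rho(\tilde H)<\lambda$ and $\Phi_{\tilde H}(\lambda)>\Phi_H(\lambda)$, then $\rho(K_2\vee\tilde H)>\lambda$.
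\item We have $\displaystyle\Phi_H(\lambda)=\frac N{\lambda-2}+\frac{\one\tr\tau+\Omega_H(\lambda)}{(\lambda-2)^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale the Perron vector of $K_2\vee H$ to be $1$ on $K_2$. It then equals $2R\one$ on $H$, which gives the equation. The second assertion follows because $\lambda-1-2\Phi_{\tilde H}(\lambda)$ is strictly increasing in $\lambda$. For (ii), note that $(\lambda I-A)\one=(\lambda-2)\one-\tau$. Hence $(\lambda-2)R\one=\one+R\tau$. Multiply this identity by $\one\tr$ and by $\tau\tr$, and combine the results.
\end{proof}

We also use the Schur complement formula for a positive definite block matrix:
\begin{equation}\label{schur}
\binom{\bm a}{\bm b}\tr\begin{pmatrix}P&-E\\-E\tr&Q\end{pmatrix}^{-1}\binom{\bm a}{\bm b}
=\bm a\tr P^{-1}\bm a+\bm c\tr(Q-E\tr P^{-1}E)^{-1}\bm c,\quad \bm c=\bm b+E\tr P^{-1}\bm a .
\end{equation}

\subsection{Triangulations and cubic graphs}
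A \emph{Kotzig graph} is a cubic multigraph whose edges split into three perfect matchings, any two of which form a Hamilton cycle. The following facts are classical; see Kotzig \cite{Ko}.

\begin{lemma}\label{kotzig}
Let $C$ be a Kotzig graph.
\begin{enumerate}[(i)]
\item At least three edges leave each nonempty proper subset of $V(C)$. In particular, $C$ is simple if $|C|\ge4$.
\item If exactly three edges leave a set, then contracting it gives a Kotzig graph. Conversely, delete a vertex from each of two Kotzig graphs and join the loose edges in any order. The result is a Kotzig graph.
\item If $C$ is bipartite, then $|C|\equiv2\pmod4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let the three matchings have $k_0,k_1,k_2$ edges in a cut. Each sum $k_i+k_j$ with $i\ne j$ is even and positive. So the cut has at least three edges, with equality only if all $k_i=1$. In that case each of the Hamilton cycles meets each side in a path. This gives (i) and (ii), where for the converse we rename the matchings on one side. For (iii), view the matchings as bijections $\pi_0,\pi_1,\pi_2$ between classes of size $k$. The $k$-cycle $\pi_0^{-1}\pi_2$ is the product of the $k$-cycles $\pi_0^{-1}\pi_1$ and $\pi_1^{-1}\pi_2$. It is therefore even, so $k$ is odd.
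\end{proof}

A \emph{tripod} is a graph $C-o$, where $C$ is a Kotzig graph of order at least $4$, with the neighbours of $o$ as its ports. We call the tripod \emph{bipartite} if $C$ is bipartite. The operation $\oR_{ij}$ glues $C$ to $K_4$, while $\oQ_{ij}$ and $\oY$ glue it to $K_{3,3}$. So all three map tripods to tripods, and the last two preserve bipartiteness. Lemma \ref{kotzig} also gives the following converses.
\begin{itemize}
\item If a tripod $T$ of order at least $5$ has adjacent ports $i,j$, then $T=\oR_{ij}T'$ for a tripod $T'$, and no other pair of ports is adjacent.
\item Let $T$ be a bipartite tripod of order at least $9$. If the ports $i,j$ have two common neighbours, then $T=\oQ_{ij}T'$. If all three ports have a common neighbour, then $T=\oY T'$. In both cases $T'$ is a bipartite tripod.
\end{itemize}

Suppose that $K_2\vee H$ triangulates $\Sigma$, where $V(K_2)=\{u_1,u_2\}$. Let $u_1u_2a$ and $u_1u_2a'$ be the two faces on $u_1u_2$. The link of $u_i$ contains a Hamilton path $P^i$ of $H$ from $a$ to $a'$. Of the $2n-4+2\gamma$ faces, exactly $2n-4$ meet $\{u_1,u_2\}$. We call the other $2\gamma$ faces \emph{inner}. Let $\K$ be the set of inner faces, and let $t_v$ be the number of them at $v$. Counting the faces at each vertex gives
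\begin{equation}\label{tau}
\tau=t-\bm e_a-\bm e_{a'},\qquad \one\tr\tau=6\gamma-2,\qquad \omega_0(H)=\sum_vt_v^2+2-2(t_a+t_{a'}).
\end{equation}

A \emph{patch} is a connected triangulated surface with $2\gamma$ triangles whose boundary is one cycle $Z$ through all its vertices. Let $\K$ be a patch, and let $C$ be a Kotzig graph with matchings $M_0,M_1,M_2$ such that $Z=M_1\cup M_2$. Replace one edge $e^*\in M_0$ by two nontrivial pendant paths, one at each of its ends. Replace every other edge of $M_0$ by a path with the same ends, called a \emph{band}. A band may have length one only if its ends are not adjacent in $\K$. We say that the union $H$ of these paths with the graph of $\K$ is \emph{built from} $(\K,M_0)$.

\begin{lemma}\label{build}
If $H$ is built from $(\K,M_0)$, then $K_2\vee H$ triangulates a surface of Euler genus $\gamma$ with inner faces $\K$. This surface is orientable if and only if $\K$ is orientable and $C$ is bipartite. Every triangulation $K_2\vee H$ whose inner faces form a patch avoiding $a,a'$ arises in this way.
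\end{lemma}
\begin{proof}
For $i=1,2$, the bands, the pendant paths and $M_i$ form a Hamilton path $P^i$ of $H$. Both paths have the same ends $a,a'$. As faces take $\K$, the triangles $u_ivv'$ with $vv'\in P^i$, and $u_1u_2a$, $u_1u_2a'$. The link of $u_i$ is $P^i$ closed up by $u_{3-i}$. The link of $v\in Z$ is its link in $\K$ closed up by a path $u_1v'u_2$. All other links are cycles of length $3$ or $4$. So we get a closed surface with $2n-4+2\gamma$ faces, and its Euler genus is $\gamma$.

View the faces at $u_1,u_2$ as one polygon, bounded by $P^1$ followed by the reverse of $P^2$. Suppose that $\K$ is oriented, with boundary $v_0v_1v_2\cdots$ and $M_1=\{v_{2j}v_{2j+1}\}$. In a coherent orientation, $P^1$ traverses every edge of $M_1$ from its odd end to its even end. Then every edge of $M_0$ joins an even and an odd vertex, so $C$ is bipartite. Conversely, if $C$ is bipartite, direct both cycles $M_0\cup M_i$ so that $M_0$ runs from even to odd. Then $P^1$ and $P^2$ agree in direction on their common edges, and the polygon traverses each edge of $Z$ against $\K$. So the surface is orientable.

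For the last assertion, let $v\in Z$. Deleting $u_1,u_2$ from the link of $v$ leaves two paths. One is the link of $v$ in $\K$, and the other is a single vertex $v'$. Hence $vv'\in P^1\cap P^2$, and the two edges of $Z$ at $v$ lie one in $P^1$ and one in $P^2$. At a vertex outside $\K$, all edges of $H$ lie in $P^1\cap P^2$. So $P^1\cap P^2$ consists of bands and two pendant paths, and these define $M_0$. Both $M_0\cup M_i$ are Hamilton cycles because the $P^i$ are Hamilton paths.
\end{proof}

The \emph{fan} with hub $w$ is the patch with triangles $wv_iv_{i+1}$ for $1\le i\le2\gamma$. Let $F=C-w$ be a tripod of order $2\gamma+1$, and let $M_0$ be the matching containing $wz$. For $p,q\ge1$, the graph $(K_1\vee F)(p,q)$ is built from a fan, with $e^*=wz$ and all bands of length one. Its join with $K_2$ thus triangulates $\mathbb S_{\gamma/2}$ if $F$ is a bipartite tripod, and $\mathbb N_\gamma$ otherwise. In particular, $\Sigma$ has a triangulation of the form $K_2\vee H$ for every large $n$.

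\subsection{The structure of an extremal graph}
From now on, $G$ is an extremal $n$-vertex graph with a fixed embedding in $\Sigma$, and $\lambda=\rho(G)$. By Euler's formula \cite{MT}, a subgraph of order $k\ge3$ has at most $3k-6+3\gamma$ edges, and at most $2k-4+2\gamma$ if it is bipartite. In particular, $G$ contains no $K_{3,2\gamma+3}$. A graph with $3n-6+3\gamma$ edges embedded in $\Sigma$ triangulates it.

The next lemma is a version of the structure theorem of \cite{ZFL} for a prescribed surface. Its first step follows the eigenvector method of \cite{TT}.

\begin{lemma}\label{structure}
We have $G=K_2\vee H$, and $G$ triangulates $\Sigma$. Among all graphs whose join with $K_2$ is an $n$-vertex triangulation of $\Sigma$, the graph $H$ maximizes $\Omega(\lambda)$. It also maximizes $(\omega_0,\omega_1,\omega_2)$ lexicographically.
\end{lemma}
\begin{proof}
Since $K_{2,n-2}$ is planar, $2n-4\le\lambda^2\le2e(G)=O(n)$. Let $f$ be a nonnegative eigenvector for $\lambda$, with two largest entries $1=f_{u_1}\ge f_{u_2}$. Put $X=\{v:f_v\ge n^{-1/4}\}$. As $\lambda f_v\le d_G(v)$, we have $|X|=O(n^{3/4})$.

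Consider $\lambda^2f_u=\sum_{v\sim u}\sum_{v'\sim v}f_{v'}$. The terms with $v'\notin X$, or with $v,v'\in X$, contribute $O(n^{3/4})$. A vertex $v\notin X$ with $j_v$ neighbours in $X$ contributes at most $1+f_{u_2}+(j_v-2)_+$ to the remaining terms. The bipartite edge bound gives $\sum_{v\notin X}(j_v-2)_+\le2|X|+2\gamma$. Hence
\[
\lambda^2f_u\le(1+f_{u_2})\,d_G(u)+o(n).
\]
Taking $u=u_1$ and then $u=u_2$ shows that $f_{u_2}=1-o(1)$ and that both vertices have degree $n-o(n)$.

Let $H=G-\{u_1,u_2\}$, let $U$ be the common neighbourhood of $u_1,u_2$, and put $b=N-|U|=o(n)$. Each vertex of $H$ has at most $2\gamma+2$ neighbours in $U$. So $H$ has $O(b+1)$ edges outside $H[U]$, and $\rho(H)=O(\sqrt{b+1})=o(\lambda)$. If $H[U]$ contains $k$ disjoint copies of $K_{1,3}$, then with $u_1,u_2$ they give a bipartite graph with $4k+2$ vertices and $9k$ edges. Thus $k\le2\gamma$. As $H[U]$ has bounded degree, only $O(1)$ of its vertices have degree at least $3$.

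Let $\tau^+$ and $\tau^-$ be the sums of the positive and negative parts of $\tau$. We have just shown that $\tau^+=O(b+1)$. Since $\Omega_H(\lambda)\le2\|\tau\|^2/\lambda$ and $\|\tau\|^2\le(\tau^+)^2+2\tau^-$, we get
\begin{equation}\label{rough}
\one\tr\tau+\Omega_H(\lambda)\le\tau^++\frac2\lambda(\tau^+)^2-\Big(1-\frac4\lambda\Big)\tau^-\le o\big((b+1)\lambda\big).
\end{equation}
On $H$ we have $(\lambda I-A(H))f\le2\cdot\one-\one_{V(H)\setminus U}$, and every entry of $R\one$ is at least $1/\lambda$. Let $\varepsilon=1$ if $u_1\sim u_2$, and $\varepsilon=0$ otherwise. The eigenvalue equation at $u_1$ and Lemma \ref{comp}(ii) give
\[
\lambda\le\varepsilon+2\Phi_H(\lambda)-\frac b\lambda\le\varepsilon+\frac{2N}{\lambda-2}-\frac b\lambda+o\Big(\frac{b+1}\lambda\Big).
\]
On the other hand, $\lambda\ge\rho(K_2\vee P_N)$ implies
\[
\lambda\ge1+2\Phi_{P_N}(\lambda)\ge1+\frac{2N}{\lambda-2}-\frac4{(\lambda-2)^2}.
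\]
Therefore $b=0$ and $\varepsilon=1$, that is, $G=K_2\vee H$.

Now compare $G$ with a triangulation $K_2\vee\tilde H$ of $\Sigma$. Every such $\tilde H$ has maximum degree at most $2\gamma+2$. By Lemma \ref{comp} and \eqref{tau},
\[
\one\tr\tau+\Omega_H(\lambda)\ge6\gamma-2+\Omega_{\tilde H}(\lambda)\ge6\gamma-2.
\]
Then \eqref{rough} gives $\tau^-=O(1)$, so $\Omega_H(\lambda)=o(1)$ and $\one\tr\tau\ge6\gamma-2$. Hence $e(G)=3n-6+3\gamma$, the embedding is a triangulation, and $\Omega_H(\lambda)\ge\Omega_{\tilde H}(\lambda)$. The last assertion holds because the $\omega_k$ are integers of size $O((2\gamma+2)^k)$.
\end{proof}

We next maximize $\omega_0$. Each vertex link in $\K$ is a disjoint union of paths, and the same holds in every subfamily of $\K$. Consider such a family of $m$ triangles covering $\nu$ vertices. Let $B$ be the number of edges in exactly one triangle, and let $D$ be the number of vertex-disjoint pairs of triangles. Exactly $(3m-B)/2$ pairs of triangles share an edge. Summing the sizes of all pairwise intersections gives
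\begin{equation}\label{count}
\sum_vt_v^2=m^2+5m-B-2D.
\end{equation}
Moreover, $B$ is the total number of paths in the links, so $B\ge\nu$. Also $t_v\le\nu-2$, so $3m\le\nu(\nu-2)$.

\begin{lemma}\label{fan}
If $m=2\gamma\ge10$, then $\sum_vt_v^2\le m^2+4m-2$, with equality only for the fan.
\end{lemma}
\begin{proof}
Let $t_w=k$ be the largest entry of $t$, and let $c_v\le2$ count the triangles containing both $v$ and $w$. Then $\sum c_v=2k$, and at least two of the $c_v$ equal $1$. So $\sum c_v^2\le4k-2$, with equality only if the link of $w$ is one path. This settles the case $k=m$.

Let $r=m-k\ge1$. Suppose the $r$ triangles avoiding $w$ cover $\nu'$ vertices, with $t'_v$ of them at $v$. Put $\Lambda=\sum_v(2-c_v)t_v'$. At most $k-1$ vertices have $c_v=2$, so $\Lambda\ge\nu'-k+1$. We expand $\sum t_v^2=k^2+\sum(c_v+t_v')^2$ and apply \eqref{count} to these $r$ triangles. This gives
\begin{equation}\label{split}
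\sum_vt_v^2\le m^2+4m-2+(13-2k)r-\nu'-2\Lambda .
\end{equation}
Assume that $\sum t_v^2\ge m^2+4m-2$. Then $k\le6$ by \eqref{split}. Also $\sum t_v^2\le3mk$ gives $3k\ge m+4$, so $k\ge5$.

If $k=6$, then $r$ is even and $\nu'+2\Lambda\le r\le8$. From $3\nu'\le3r\le\nu'(\nu'-2)$ and the parity of $r$, we get $\nu'\ge6$. Hence $\Lambda\ge1$, which forces $r=8$, $\nu'=6$ and $\Lambda=1$. But then all nonzero $t_v'$ equal $4$, so $\Lambda\ge4$, a contradiction.

If $k=5$, then $m=10$ and $\nu\ge7$. Summing over the covered vertices,
\[
\sum t_v(5-t_v)\le12,\qquad \sum(5-t_v)=5\nu-30 .
\]
By the first relation, at most three vertices have $t_v<5$, and if there are three, their values lie in $\{1,4\}$. The second sum is a positive multiple of $5$. So there are exactly two such vertices, their values sum to $5$, and $\nu=7$. Each of the other five vertices shares a triangle with every vertex. But a vertex with $t_v\le2$ shares triangles with at most four vertices, a contradiction.
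\end{proof}

\begin{lemma}\label{cone}
If $\gamma\ge5$, then $H=(K_1\vee F)(p,q)$ for some $p,q\ge1$ and a tripod $F$ of order $2\gamma+1$. If $\Sigma$ is orientable, then $F$ is a bipartite tripod. Otherwise its ports $x,y$ are adjacent.
\end{lemma}
\begin{proof}
Some triangulation of $\Sigma$ is built from a fan. By \eqref{tau} and Lemmas \ref{build}--\ref{fan}, $H$ is also built from a fan, say with hub $w$ and matching $M_0$. Let $x,y$ be the neighbours of $w$ on $Z$, and let $wz\in M_0$. Then $t_x=t_y=1$, and $t_v=2$ at all other vertices of $Z-w$, including $z$.

In $\omega_1/2=\sum_{uv\in E(H)}\tau_u\tau_v$, the edges of the fan contribute a constant. A band $uv$ of length one contributes $t_ut_v>0$. A pendant path of length one contributes a negative amount, and nothing else contributes. The edge $wz$ cannot become a band of length one. The sum of $t_ut_v$ over $M_0\setminus\{wz\}$ is $4\gamma-3$ if $xy\in M_0$, and $4\gamma-4$ otherwise.

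If $\Sigma$ is orientable, then $C$ is bipartite, so $xy\notin M_0$. The values $4\gamma-3$ and $4\gamma-4$ are attained on $\mathbb N_\gamma$ and $\mathbb S_{\gamma/2}$, respectively, by $(K_1\vee F(\Sigma))^{[N]}$. So the maximality of $\omega_1$ forces every edge of $M_0\setminus\{wz\}$ to be a band of length one, and hence $e^*=wz$. In the non-orientable case it also forces $xy\in M_0$. Take $F=C-w$.
\end{proof}

\subsection{Balancing the paths}
As in \cite{CLL}, write $\lambda=\theta+\theta^{-1}$ with $\theta>1$. Let $L$ be a core of bounded order with roots $r_1,r_2$. The restriction $\hat\tau$ of $\tau$ to $L$ is the same in all graphs $L(p,q)$ with $p,q\ge1$. Put
\[
B_L=\lambda I-A(L)-\theta^{-1}(E_{r_1}+E_{r_2}),\qquad \Omega_\infty(L)=2\theta^{-1}+\hat\tau\tr B_L^{-1}\hat\tau .
\]

\begin{lemma}\label{balance}
Suppose that $\hat\tau_{r_1}\ge\hat\tau_{r_2}>0$. Then, uniformly in $p,q\ge1$,
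\[
\Omega_{L(p,q)}(\lambda)=\Omega_\infty(L)-\frac{2+o(1)}\lambda\big(\hat\tau_{r_1}\theta^{-p}+\hat\tau_{r_2}\theta^{-q}\big).
\]
For fixed $p+q$, a maximizer therefore has $|p-q|\le1$. It has $p\ge q$ if $\hat\tau_{r_1}>\hat\tau_{r_2}$.
\end{lemma}
\begin{proof}
By the three-term recurrence, the entries $(1,1)$ and $(1,p)$ of $(\lambda I-A(P_p))^{-1}$ are
\[
\sigma_p=\frac{\theta^p-\theta^{-p}}{\theta^{p+1}-\theta^{-p-1}}=\theta^{-1}+O(\theta^{-2p-1}),\qquad
\eta_p=\frac{\theta-\theta^{-1}}{\theta^{p+1}-\theta^{-p-1}}=(1+o(1))\theta^{-p}.
\]
On each pendant path, $\tau$ is $-1$ at the free end and $0$ elsewhere. By \eqref{schur},
\[
\Omega_{L(p,q)}(\lambda)=\sigma_p+\sigma_q+\bm c\tr\big(\lambda I-A(L)-\sigma_pE_{r_1}-\sigma_qE_{r_2}\big)^{-1}\bm c,\qquad
\bm c=\hat\tau-\eta_p\bm e_{r_1}-\eta_q\bm e_{r_2}.
\]
This equals $\Omega_\infty(L)-2\eta_p(B_L^{-1}\hat\tau)_{r_1}-2\eta_q(B_L^{-1}\hat\tau)_{r_2}+O(\theta^{-2\min\{p,q\}-1})$. The formula follows from $B_L^{-1}\hat\tau=\hat\tau/\lambda+O(\lambda^{-2})$. The statements about maximizers follow since $\theta\to\infty$.
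\end{proof}

For the rest of this section, let $\gamma\ge5$ and let $F$ be as in Lemma \ref{cone}. For $L=K_1\vee F$ we have $\hat\tau_w=2\gamma>2=\hat\tau_z$, so $H=L^{[N]}$. It remains to find $F$.

\begin{lemma}\label{reduce}
There is a number $\kappa=\frac2\lambda\big(1+\frac\gamma\lambda+O(\lambda^{-2})\big)$ with the following property. Put $s=\bm e_x+\bm e_y+\kappa\bm e_z$ and $B_F=\lambda I-A(F)-\theta^{-1}E_z$. Then
\[
s\tr B_{\tilde F}^{-1}s\le s\tr B_F^{-1}s+2^{-n}
\]
for every tripod $\tilde F$ of order $2\gamma+1$ that is bipartite exactly when $\Sigma$ is orientable.
\end{lemma}
\begin{proof}
By Lemmas \ref{structure} and \ref{balance}, $\Omega_\infty(K_1\vee\tilde F)\le\Omega_\infty(K_1\vee F)+2^{-n}$. We write $\hat\tau\tr B_L^{-1}\hat\tau=\max_\xi(2\hat\tau\tr\xi-\xi\tr B_L\xi)$. Fixing $\xi_w=\mu$ and maximizing over the other coordinates gives
\[
4\gamma\mu-(\lambda-\theta^{-1})\mu^2+h\tr B_F^{-1}h,\qquad h=(2+\mu)\one-\bm e_x-\bm e_y .
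\]
Put $\zeta=(2+\mu)/(\lambda-3)$ and $\kappa=\zeta(1-\theta^{-1})/(1+\zeta)$. Since $B_F\one=(\lambda-3)\one+\bm e_x+\bm e_y+(1-\theta^{-1})\bm e_z$, we have $h=\zeta B_F\one-(1+\zeta)s$. Hence the displayed expression is $(1+\zeta)^2s\tr B_F^{-1}s$ plus a function of $\mu$ that does not depend on $F$.

Choose the value of $\mu$ that is optimal for $F$, and use it for $\tilde F$ as well. This proves the inequality. Finally, $\mu=(B_L^{-1}\hat\tau)_w=2\gamma/\lambda+O(\lambda^{-2})$ gives the expansion of $\kappa$.
\end{proof}

\subsection{Passing the comparison through $3$-edge cuts}
A \emph{load} is a positive vector $s$ together with a symmetric matrix $S$, both indexed by the three ports, such that for $i\ne j$,
\[
s_i\ge\lambda^{-O(1)},\qquad s_i=O(\lambda s_j),\qquad S_{ii}=O(\lambda^{-1}),\qquad S_{ij}=O(\lambda^{-2}).
\]
Extending both by zeros, we put $W(T)=s\tr(\lambda I-A(T)-S)^{-1}s$ for a tripod $T$ of bounded order. Let $\Gamma$ be the $3\times3$ block of $(\lambda I-A(T))^{-1}$ on the ports. A tilde marks the corresponding quantities for a second tripod $\tilde T$.

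\begin{lemma}\label{transfer}
\begin{enumerate}[(i)]
\item We have $W(\tilde T)-W(T)=\tilde r\tr(\tilde\Gamma-\Gamma)r$, where $r=(I-S\Gamma)^{-1}s$. Moreover, $r_i=s_i(1+O(\lambda^{-2}))$.
\item For each operation $\mathsf O$, we have $W(\mathsf OT)=\mathrm{const}+W'(T)$, where $W'$ is defined by a pair $(s',S')$. The constant and this pair do not depend on $T$, and $S'$ obeys the same bounds as $S$. If $\{i,j,l\}=\{x,y,z\}$, then up to factors $1+O(\lambda^{-2})$,
\begin{align*}
\oR_{ij}:&\quad s_i'=s_i/\lambda+s_j/\lambda^2,\qquad s_j'=s_j/\lambda+s_i/\lambda^2,\qquad s_l'=s_l;\\
\oQ_{ij}:&\quad s_i'=s_j'=(s_i+s_j)/\lambda^2,\qquad s_l'=s_l;\\
\oY:&\quad s_i'=s_i/\lambda+(s_j+s_l)/\lambda^3\quad\text{for each }i.
\end{align*}
\item After $\oQ_{ij}$, the pair $(s',S')$ is exactly invariant under exchanging $i$ and $j$. The operation $\oY$ preserves such an invariance.
\end{enumerate}
\end{lemma}
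\begin{proof}
We have $W(T)=s\tr(\Gamma^{-1}-S)^{-1}s$, and subtracting the two inverses gives the identity in (i). The matrix $(I-S\Gamma)^{-1}-I$ has diagonal entries $O(\lambda^{-2})$ and off-diagonal entries $O(\lambda^{-3})$. This gives the estimate for $r$.

For (ii), let $X$ be the graph on the vertices added by $\mathsf O$. Apply \eqref{schur} with $P=\lambda I-A(X)-S_X$, where the subscript denotes restriction. By the estimate in (i), $P^{-1}s_X$ agrees entrywise with $(\lambda I-A(X))^{-1}s_X$ up to factors $1+O(\lambda^{-2})$. A port of $T$ joined to $v\in X$ receives the entry of $P^{-1}s_X$ at $v$, which gives the stated formulas. A port $l$ that keeps its label receives $s_l+O(\lambda^{-3}\max_is_i)$.

The diagonal entries of $P^{-1}$ are $O(\lambda^{-1})$ and the others are $O(\lambda^{-2})$. The edges from $X$ to $T$ have distinct ends in $X$, so $S'$ obeys the required bounds. Part (iii) follows from the symmetries of $X$.
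\end{proof}

Call $T$ \emph{optimal} for a load if $W(\tilde T)\le W(T)+2^{-n}$ for all tripods $\tilde T$ of the same order. When $\Sigma$ is orientable, only bipartite tripods are considered. By Lemma \ref{transfer}(ii), if $\mathsf OT$ is optimal, then $T$ is optimal for $(s',S')$. In each application below, the formulas show that $(s',S')$ is again a load. Every gain found below is at least $\lambda^{-O(1)}$ and so exceeds $2^{-n}$. We may therefore rescale $s$ when computing it.

\subsection{Proof of Theorem \ref{main}}
We start from the load $s=(1,1,\kappa)$, $S=\theta^{-1}E_z$ of Lemma \ref{reduce}. Exchanging the labels $x,y$ of $F$ does not change $H$.

\begin{claim}
If $\Sigma$ is non-orientable, then $F=F(\Sigma)$ up to exchanging $x$ and $y$.
\end{claim}
\begin{proof}[Proof of Claim]
By Lemma \ref{cone}, $F=\oR_{xy}T_1$. No tripod $\oR_{xy}\tilde T$ is bipartite, so $T_1$ is optimal among all tripods for the resulting load.

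Let $T$ be any optimal tripod of order at least $5$, with adjacency matrix $A$. Ports have degree $2$, so $\Gamma_{ii}=\lambda^{-1}+2\lambda^{-3}+O(\lambda^{-4})$ and $\Gamma_{ij}=A_{ij}\lambda^{-2}+O(\lambda^{-3})$. Put $\pi=\max_{i\ne j}s_is_j$. Lemma \ref{transfer}(i) gives
\[
W(\tilde T)-W(T)=2\lambda^{-2}\sum_{\{i,j\}}s_is_j(\tilde A_{ij}-A_{ij})+O(\pi\lambda^{-3}).
\]
At most one pair of ports is adjacent, and every pair is adjacent in some $\tilde T$. Hence
\begin{equation}\label{rule}
T=\oR_{ij}T'\quad\text{for a pair with }s_is_j=(1-o(1))\pi .
\end{equation}

We now record $(s_x,s_y,s_z)$ up to a common factor. The first two entries are given with relative error $O(\lambda^{-2})$, and the third with relative error $O(\lambda^{-1})$. For constants $\alpha\ge0$ and $\beta\ge2$, Lemma \ref{transfer}(ii) gives
\begin{align*}
\Big(1+\frac\alpha\lambda,\,1,\,\beta\Big)
&\xrightarrow{\ \oR_{xz}\ }\Big(\frac1\lambda+\frac{\alpha+\beta}{\lambda^2},\,1,\,\frac\beta\lambda\Big)
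\xrightarrow{\ \oR_{yz}\ }\Big(1+\frac{\alpha+\beta}\lambda,\,1,\,\frac{\beta+1}\lambda\Big)\\
&\xrightarrow{\ \oR_{xy}\ }\Big(1+\frac{\alpha+\beta}\lambda,\,1,\,\beta+1\Big).
\end{align*}
The load on $T_1$ has the first form, with $(\alpha,\beta)=(0,2)$. At the second and third forms, \eqref{rule} forces the indicated operation. At the first form it allows $\oR_{xz}$ or $\oR_{yz}$. For $T_1$ these two choices differ only by exchanging $x,y$ throughout $F$.

At every later occurrence of the first form, $\alpha>0$. Suppose that $y\sim z$ in $T$, and let $\tilde T$ be $T$ with the labels $x,y$ exchanged. Lemma \ref{transfer}(i) gives
\[
W(\tilde T)-W(T)=2s_z\big(s_x-s_y+O(\lambda^{-2})\big)(\Gamma_{yz}-\Gamma_{xz})+O(\lambda^{-4})=2\alpha\beta\lambda^{-3}+O(\lambda^{-4}),
\]
contrary to optimality. So the operations repeat with period three until the order drops to $3$. The only tripod of order $3$ is $K_3$.
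\end{proof}

\begin{claim}
If $\Sigma$ is orientable, then $F=F(\Sigma)$ up to exchanging $x$ and $y$.
\end{claim}
\begin{proof}[Proof of Claim]
Now the ports lie in one colour class, so only even powers of $A$ contribute to $\Gamma$. For the initial load, Lemma \ref{transfer}(i) gives
\[
W(\tilde F)-W(F)=2\lambda^{-3}\big((\tilde A^2)_{xy}-(A^2)_{xy}\big)+O(\lambda^{-4}).
\]
Hence $x,y$ have two common neighbours, and $F=\oQ_{xy}T_1$.

Name the ports $v_0,v_1,v_2$. We say that a load has \emph{type} $\delta$ if it is invariant under exchanging $v_1,v_2$ and, after rescaling,
\[
s=(1,\xi/\lambda,\xi/\lambda),\qquad \xi=1+\delta/\lambda+O(\lambda^{-2}).
\]
By Lemmas \ref{reduce} and \ref{transfer}, the load on $T_1$ has type $-\gamma$, with $v_0=z$.

Let $T=C-o$ be optimal for a load of type $\delta\ne0$, with $|T|\ge9$. Let $c,d$ be the neighbours of $v_0$ in $T$. Define
\[
\psi_k=(A^k)_{01}+(A^k)_{02},\qquad \chi=|N(c)\cap N(d)|-1,\qquad \chi'=(A^2)_{12}.
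\]
Then $(A^4)_{00}=8+2\chi$. Since $\Gamma=I/\lambda+O(\lambda^{-3})$, both $r$ and $\tilde r$ equal $\bar r+O(\lambda^{-4})$, where $\bar r=(I-S/\lambda)^{-1}s$. By symmetry, $\bar r_1=\bar r_2$. Let $\Delta$ denote the change in a quantity from $T$ to $\tilde T$. Lemma \ref{transfer}(i) yields
\begin{equation}\label{bip}
\Delta W=2\bar r_0\bar r_1\Big(\frac{\Delta\psi_2}{\lambda^3}+\frac{\Delta\psi_4}{\lambda^5}\Big)+\frac{2(\Delta\chi+\xi^2\Delta\chi')}{\lambda^5}+O(\lambda^{-7}),\qquad \bar r_0\bar r_1=\frac{1+o(1)}\lambda .
\end{equation}
So $T$ maximizes $(\psi_2,\chi+\chi')$ lexicographically.

The number $\psi_2$ counts the edges between $\{c,d\}$ and $\{v_1,v_2\}$. Exactly $8-2\psi_2$ edges of $C$ leave $U=\{o,v_0,v_1,v_2,c,d\}$, so $\psi_2\le2$. If $\psi_2=2$, there are three cases, up to exchanging $v_1,v_2$.
\begin{enumerate}[(a)]
\item Both edges meet $v_1$. Then $T=\oQ_{01}T'$ and $(\chi,\chi')=(1,0)$.
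\item Both edges meet the same vertex of $\{c,d\}$. Then $T=\oY T'$ and $(\chi,\chi')=(0,1)$.
\item The two edges are disjoint. Then $\chi=\chi'=0$. Indeed, otherwise some vertex $u\notin U$ is adjacent to both $c,d$ or to both $v_1,v_2$. Contracting the complement of $U\cup\{u\}$ then gives a bipartite Kotzig graph of order $8$, contrary to Lemma \ref{kotzig}(iii).
\end{enumerate}
Cases (a) and (b) occur for tripods of order $|T|$, so one of them holds for $T$.

We compare these two cases for the same $T'$, with ports $p_0,p_1,p_2$ and adjacency matrix $A'$. In $T_{\rm a}$, let $v_2=p_0$, $c\sim p_1$ and $d\sim p_2$. In $T_{\rm b}$, let $v_i\sim p_i$ for all $i$. In $T_{\rm a}$ we have
\[
A^2\bm e_{v_0}=A^2\bm e_{v_1}=2\bm e_{v_0}+2\bm e_{v_1}+\bm e_{p_1}+\bm e_{p_2},\qquad A^2\bm e_{v_2}=A'^2\bm e_{p_0}.
\]
In $T_{\rm b}$ we have $A^2\bm e_{v_i}=\bm e_{v_i}+\bm e_{v_0}+\bm e_{v_1}+\bm e_{v_2}+A'\bm e_{p_i}$. Taking inner products gives $\psi_4=10+\psi_2(T')$ in both graphs. By \eqref{bip},
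\[
W(T_{\rm b})-W(T_{\rm a})=2(\xi^2-1)\lambda^{-5}+O(\lambda^{-7})=4\delta\lambda^{-6}+O(\lambda^{-7}).
\]
Thus (a) holds if $\delta<0$, and (b) holds if $\delta>0$.

By Lemma \ref{transfer}, the load on $T'$, with ports $p_0,p_1,p_2$, has type $1-\delta$ in case (a) and type $\delta+1$ in case (b). Starting from $\delta=-\gamma$, we therefore meet (a) once and then only (b). The process ends at order $5$, where the only bipartite tripod is $K_{3,2}$. Each $\oY^kK_{3,2}$ is symmetric in its three ports, so $F=\oQ_{xy}\oQ_{xz}\oY^{g-3}K_{3,2}$.
\end{proof}

The two claims give $G\cong K_2\vee(K_1\vee F(\Sigma))^{[n-2]}$. This proves Theorem \ref{main}.

\section{The four exceptional surfaces}\label{sec-small}
We keep $G=K_2\vee H$ and $\K$ from Lemma \ref{structure}, with $m=2\gamma$. In each case we first build a competitor that maximizes $\sum t_v^2$ and has $t_a=t_{a'}=0$. By \eqref{tau}, $H$ then has both properties. Hence $H$ consists of $H[V(\K)]$, two pendant paths, and some \emph{outer paths} of length at least two with both ends in $V(\K)$.

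Maximizing $\omega_1$ will determine $H[V(\K)]$ with its weights $t_v$, and will exclude pendant paths of length one. Once this is done, expanding $\omega_2=\|A\tau\|^2$ gives
\begin{equation}\label{om2}
\omega_2=\mathrm{const}+2\sum t_ut_v-2\sum t_u .
\end{equation}
The first sum runs over outer paths of length two with ends $u,v$. The second runs over pendant paths of length two attached at $u$.

All patches below have a hexagon as boundary. Then $M_0$ consists either of the three long diagonals, or of one long and two short diagonals. Both choices give Kotzig graphs, namely $K_{3,3}$ and the prism.

\begin{proof}[Proof of Theorem \ref{small}(iii)]
Delete a vertex from the $7$-vertex triangulation of the torus. This leaves a patch with graph $K_6$ and all $t_v=4$. Take two bands of length two, and let $C$ be $K_{3,3}$ or the prism. By Lemma \ref{build}, $K_2\vee L(p,q)$ triangulates both $\mathbb S_2$ and $\mathbb N_4$. It has $\sum t_v^2=96$, and $\omega_1/2=240$ when $p,q\ge2$.

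Let $k=\max t_v$ in $H$. If $k\le4$, then $\sum t_v^2\le24k\le96$. If $k\ge6$, then $\sum t_v^2\le94$ by the proof of Lemma \ref{fan}. If $k=5$, then $\nu'\ge5$ and $\Lambda\ge1$ in \eqref{split}, so again $\sum t_v^2\le96$. Thus $H$ has $\sum t_v^2=96$, and
\[
\omega_1/2\le(24^2-96)/2=240.
\]
Equality must hold, so $V(\K)$ is a clique and $t_v\ge\nu-3$ on it. If $k=5$, then $\nu\ge7$ and $\sum t_v\ge28$, which is impossible. So the clique is $K_6$ with all $t_v=4$, and each of its vertices has exactly one further edge. By \eqref{om2}, both outer paths have length two. Lemma \ref{balance} and the symmetry between the roots give $H\cong L^{[N]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(ii)]
Take the M\"obius band with triangles $\{i,i+1,i+2\}$ modulo $5$, and add a triangle with a new vertex $u$ on one boundary edge. After renaming, the boundary is $u,1,4,3,5,2$. Let $M_0=\{u3,12,45\}$, where $u3$ is a band of length one, $12$ is a band of length two, and $e^*=45$. This shows that $K_2\vee L(p,q)$ triangulates $\mathbb N_3$. It has $\sum t_v^2=60$, and $\omega_1/2=126$ when $p,q\ge2$.

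For $H$ we have $B\ge\nu\ge6$, so \eqref{count} gives $\sum t_v^2\le60$. Equality forces $B=\nu=6$. So each vertex of $\K$ has $t_v+1$ neighbours in $\K$ and exactly one further edge. As $t_v\le4$, the nonzero entries of $t$ are $(4,4,4,2,2,2)$ or $(4,4,3,3,3,1)$.

In the first case, the edges of $\K$ contribute $120$ to $\omega_1/2$. At most one further edge lies in $V(\K)$, and it contributes $4$. This total is too small.

In the second case, the graph of $\K$ is $K_5$ plus a vertex joined to the two vertices of weight $4$. Its edges contribute $123$. So the vertex of weight $1$ must also be joined to a vertex of weight $3$. By \eqref{om2}, the single outer path has length two and joins the vertices of weight $4$. Lemma \ref{balance} and the symmetry between the roots give $H\cong L^{[N]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}(i)]
The \emph{zigzag} is the patch with triangles $123,234,345,456$ and boundary $1,2,4,6,5,3$. Let $M_0=\{16,23,45\}$, where $16$ is a band of length one, $45$ is a band of length two, and $e^*=23$. Then $C$ is the prism. Contracting $16$ shows that $K_2\vee L(p,q)$ triangulates $\mathbb N_2$. It has $\sum t_v^2=30$, and $\omega_1/2=53$ when $p,q\ge2$.

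For $H$ we have $B\ge\nu\ge5$, and $B\equiv3m\equiv0\pmod2$. So \eqref{count} forces $B=6$ and $D=0$. If $\nu=5$, then exactly one vertex has a disconnected link in $\K$. Split it into two adjacent vertices, both joined to $u_1,u_2$, so that each inherits one path of the link. This gives another triangulation of $\mathbb N_2$. In either case we now have four inner faces on six vertices, with connected links and three interior edges. They form a triangulated hexagon.

Suppose that $\nu=6$. Since $D=0$, the hexagon is the fan or has weights $(3,3,3,1,1,1)$. Its edges contribute $44$ or $45$ to $\omega_1/2$, respectively. There are two bands, each contributing at most $4$ or at most $3$, respectively. So $\omega_1/2\le52$, a contradiction.

Hence $\nu=5$. The two copies of the split vertex are at distance at least $3$ in the hexagon's graph. So the hexagon is the zigzag and the copies are $1$ and $6$. Thus $16\in M_0$, and non-orientability gives $M_0=\{16,23,45\}$. By the symmetry $i\mapsto7-i$, we may assume that $e^*=23$. By \eqref{om2}, the band $45$ has length two. As $t_3=3>2=t_2$, Lemma \ref{balance} gives $H\cong L^{[N]}$.
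\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every graph of Euler genus less than $\gamma$ embeds in $\mathbb N_\gamma$. So we only need to compare $\mathbb N_\gamma$ with $\mathbb S_{\gamma/2}$ for even $\gamma$. For $\gamma=4$ the extremal graphs coincide. For $\gamma\ge6$ they have the same $\omega_0$, and the proof of Lemma \ref{cone} shows that $\omega_1$ is larger by $2$ for $\mathbb N_\gamma$. Lemma \ref{comp} then gives the first assertion.

For $\gamma\ge5$ we have $\omega_0=4\gamma^2+8\gamma$. Hence Lemma \ref{comp} gives
\[
\Big(\lambda-\frac32\Big)^2=2n-\frac{15}4+\frac2{\lambda-2}\Big(6\gamma-2+\frac{4\gamma^2+8\gamma}\lambda+O(\lambda^{-2})\Big).
\]
Taking square roots yields the expansion.
\end{proof}

\end{document}
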